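\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{fact}[defi]{Fact}

\newcommand{\zs}{0^{\#}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\title{Hyperclass Forcing and the Genericity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Genericity Conjecture says that every real which does not construct $\zs$ is generic over $L$. It is false for set forcing (Jensen) and for class forcing (S.~Friedman). We show that it is true for hyperclass forcing, once a preliminary collapse is allowed. A real fails to construct $\zs$ if and only if, for arbitrarily large $\lambda$, it can be added to $L_\lambda$ by a set forcing followed by a pretame class forcing. Moreover, over a suitable model $L_{\kappa^+}[g]$ there is a single pretame forcing which can add each real that does not construct $\zs$, and none that does. This gives a positive answer to Friedman's question whether some notion of forcing yields a dichotomy between genericity and $\zs$. The proof also shows that, if there is no inner model with a Woodin cardinal, then every set is generic over the core model in the same sense.
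\end{abstract}

\section{Introduction}

A forcing notion can be a set, a class, or a hyperclass, that is, a collection of classes. Antos and Friedman \cite{AF} developed the third kind. They replace a $\beta$-model of Morse-Kelley class theory, with suitable choice principles, by a model $M^+$ of ZFC$^-$ in which its classes have become sets. A hyperclass forcing is then a class forcing over $M^+$. They note that the same applies to second-order arithmetic, where all sets of $M^+$ are countable. At the end of their article they ask about hyperclass forcings which need not be definable, and about still larger kinds of forcing.

This hierarchy is tied to an older problem: which reals can be reached from $L$ by forcing? Solovay conjectured that every real which does not construct $\zs$ is set-generic over $L$. Jensen's coding theorem refuted this, and Beller, Jensen and Welch \cite{BJW} restated the conjecture for class forcing. Friedman \cite{Fr94} refuted that version too, using a forcing whose conditions involve classes. He then asked whether there is any reasonable notion of forcing such that every real either constructs $\zs$ or is obtained by forcing over $L$ (see the open problems in \cite{Fr00}).

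Such a notion must be wide enough to include the reals of Jensen and Friedman. To be informative it should also exclude $\zs$. This is a real constraint: Stanley \cite{St98,St03} investigated relaxed notions of genericity for outer models, and showed that $\zs$ itself can be generic in a weak sense. For set forcing, a criterion for genericity over $L$ is given in \cite{CS}. In this article we show that hyperclass forcing after a collapse draws the line exactly at $\zs$.

Throughout, $V$ is a countable transitive model of ZFC, and $L$, $\zs$ and cardinals are those of $V$ unless we say otherwise. Generic filters are taken from the surrounding universe. Reals are elements of $2^\omega$, and $R$ \emph{constructs} $\zs$ if $L[R]\models$ ``$\zs$ exists''. ZFC$^-$ is ZFC without Power Set, with Collection and the well-ordering principle. For a structure with predicates, the schemes apply to formulas mentioning the predicates. Definability allows parameters.

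A class forcing $P$ definable over $(M,A)$ is \emph{pretame} if for every $p\in P$ and every definable sequence $\langle D_i\mid i\in I\rangle$ of dense classes, $I\in M$, there are $q\le p$ and $\langle d_i\mid i\in I\rangle\in M$ such that each $d_i\subseteq D_i$ is predense below $q$. Generic filters meet all definable dense classes. We use the following result of Stanley and Friedman, in the form proved in \cite{HKS}.

\begin{fact}\label{fact}
Let $(M,A)$ be a countable transitive model of ZFC$^-$ with a definable well-order of type $\mathrm{Ord}^M$. A definable forcing $P$ is pretame if and only if $(M[G],M,A,G)\models\mathrm{ZFC}^-$ for all generic $G$. In that case the Definability and Truth Lemmas hold for formulas in this language.
\end{fact}

\begin{defi}\label{generic}
A real $R$ is \emph{generic over $L$ at height $\lambda$} if $L_\lambda\models\mathrm{ZFC}^-$ and there are
\begin{itemize}
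\item[a)] a filter $g$ which is generic over $L_\lambda$ for a set forcing in $L_\lambda$,
\item[b)] a predicate $A$ with $(L_\lambda[g],A)\models\mathrm{ZFC}^-$,
\item[c)] a filter $G$ which is generic for a pretame class forcing over $(L_\lambda[g],A)$,
\end{itemize}
such that $R\in L_\lambda[g][G]$.
\end{defi}

A predicate is also allowed in the definition of class-genericity in \cite{Fr94}. Our main result is the following.

\begin{theo}\label{main}
For a real $R\in V$ the following are equivalent:
\begin{itemize}
\item[a)] $R$ does not construct $\zs$.
\item[b)] $R$ is generic over $L$ at arbitrarily large heights.
\item[c)] $R$ is generic over $L$ at some height $\lambda\ge\omega_1^{L[R]}$.
\end{itemize}
\end{theo}

In fact the forcing can be chosen independently of $R$, and the predicate is itself added by a constructible forcing.

\begin{theo}\label{uniform}
If $\zs$ exists let $\kappa$ be a regular uncountable cardinal, and otherwise let $\kappa$ be a singular cardinal. Put $\lambda=(\kappa^+)^L$. There is a forcing $\Col(\omega,\kappa)*\dot\Q\in L$ such that, whenever $g*H$ is generic for it over $V$, the model $L[g][H]$ contains a class forcing $P\subseteq L_\lambda[g]$ and a $P$-name $\dot x$ with these properties:
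\begin{itemize}
\item[a)] $(L_\lambda[g],P)\models\mathrm{ZFC}^-$ and $P$ is pretame over this structure.
\item[b)] A real $R\in V$ equals $\dot x^G$ for some $P$-generic $G$ if and only if $R$ does not construct $\zs$. In that case $G$ can be chosen with $L_\lambda[g][G]=L_\lambda[g,R]$.
\end{itemize}
\end{theo}

If $\zs$ exists then $L_\kappa\prec L$, and $L_\lambda$ is the model $M^+$ belonging to $L_\kappa$ with all its constructible classes. The first step is then the class forcing which makes every set countable. It turns $M^+$ into the model $L_\lambda[g]$ belonging to a $\beta$-model of second-order arithmetic, and $P$ is a hyperclass forcing over that model. So, if the collapse is allowed, larger kinds of forcing over $L$ give no further reals that do not construct $\zs$.

Friedman's question is informal, and Theorems \ref{main} and \ref{uniform} are the precise sense in which we answer it. Our forcing satisfies the forcing theorem and preserves ZFC$^-$, but its extensions do not satisfy Power Set.

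The argument is not special to $L$.

\begin{theo}\label{core}
Suppose there is no inner model with a Woodin cardinal and let $K$ be the core model. Let $\kappa$ be a singular strong limit cardinal and let $g$ be $\Col(\omega,\kappa)$-generic over $V$. Then $M=H(\omega_1)^{K[g]}$ has an expansion satisfying ZFC$^-$ which carries a pretame forcing $P$ such that every real of $V[g]$, and hence every element of $H(\kappa^+)^V$, lies in a $P$-generic extension of $M$.
\end{theo}

The article is organized as follows. Section \ref{collapse} derives two properties of the collapse from covering. Section \ref{forcing} constructs the forcing $P$. Section \ref{reals} shows that $\zs$ is not generic, proves the three theorems, and removes the predicate by coding it into a real.

\section{Covering after a Collapse}\label{collapse}

We take $\Col(\omega,\kappa)$ to be $\kappa^{<\omega}$, ordered by extension.

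\begin{defi}
Let $U$ be an inner model of a model $W$ of ZFC, let $\kappa$ be a cardinal of $W$, and write $\kappa_n=(\kappa^{+n})^U$. The triple $(U,W,\kappa)$ is \emph{suitable} if
\begin{itemize}
\item[a)] $U$ satisfies GCH and $\square_\nu$ for all infinite cardinals $\nu$,
\item[b)] $(2^{\aleph_0})^W\le\kappa$,
\item[c)] $\cf^W(\kappa_n)>\kappa$ for all $n\ge1$.
\end{itemize}
\end{defi}

In this section we fix a suitable triple and a $\Col(\omega,\kappa)$-generic $g$ over $W$. Note that $\kappa_1=(\kappa^+)^W$, that $\kappa_n=\omega_n^{U[g]}$ for $n\ge1$, and that $U[g]$ satisfies GCH.

The first lemma is a case of Shelah's strong covering \cite[Ch.~VII]{Sh}. We include the proof. Constants count as finitary functions.

\begin{lem}\label{strong}
Let $n\ge1$. For every countable family in $W[g]$ of finitary functions on $\kappa_n$ there is a set $E\subseteq\kappa_n$ which is closed under them, belongs to $U[g]$, and is countable in $U[g]$.
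\end{lem}

\begin{proof}
For each $k<n$ choose in $U$ a $\square_{\kappa_k}$-sequence $\langle C_\delta\rangle$ and surjections $e_\xi:\kappa_k\to\xi$ for $0<\xi<\kappa_{k+1}$. In $W$ take a continuous chain $\langle X_i\mid i\le\omega_1\rangle$ of elementary submodels of a large $H(\chi)$, each of size $\kappa$, with $X_i\in X_{i+1}$. We require that $X_0$ contains these sequences, a name for the given family, and all ordinals $\le\kappa$. Put $X=X_{\omega_1}$. Since $X$ contains every condition, $X\cap\kappa_n$ is closed under the given functions.

We show by induction on $k\le n$ that $X\cap\kappa_k$ belongs to $U$ and has size $\kappa$ there. This is clear for $k=0$. Assume it for $k$, and let $\delta_i=\sup(X_i\cap\kappa_{k+1})$ and $\delta=\delta_{\omega_1}$. By suitability $\delta<\kappa_{k+1}$, and the $\delta_i$, $i<\omega_1$, form a club in $\delta$ contained in $X$. Let $\gamma_j$ be the $j$-th element of $C_\delta$ and put
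\[
T=\{\gamma_j\mid j\in X\cap\otp(C_\delta)\}.
\]
Since $\otp(C_\delta)\le\kappa_k$, the set $T$ belongs to $U$ and has size at most $\kappa$ there. Cofinally many $\delta_i$ are limit points of $C_\delta$, and for these $C_\delta\cap\delta_i=C_{\delta_i}\in X$. It follows that $T\subseteq X$ and that all these $\delta_i$ are in $T$. Therefore
\[
X\cap\kappa_{k+1}=\bigcup_{0<\xi\in T}e_\xi[X\cap\kappa_k],
\]
which completes the induction. Take $E=X\cap\kappa_n$.
\end{proof}

The second lemma says that the reals of $U[g]$ are nonmeager in $W[g]$.

\begin{lem}\label{nonmeager}
For every sequence $\langle D_k\mid k<\omega\rangle\in W[g]$ of dense subsets of $\omega^{<\omega}$ there is $f\in\omega^\omega\cap U[g]$ with an initial segment in each $D_k$.
\end{lem}

\begin{proof}
Work in $W$ with names $\dot D_k$ that are forced to be dense. For $s\in\kappa^{<\omega}$, $v\in\omega^{<\omega}$, $k<\omega$ and $\xi<\kappa$ choose $t=t(s,v,k,\xi)\in\kappa^{<\omega}$ and $u=u(s,v,k,\xi)\in\omega^{<\omega}$ such that
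\[
s\cat\langle\xi\rangle\cat t\Vdash v\cat u\in\dot D_k .
\]
Fix in $U$ an injection $c$ from the bounded subsets of $\kappa$ into $\kappa$. Call $X\in\mathcal P(\kappa)^U$ \emph{bad} for $(s,v,k)$ if $c(X\cap\xi)$ occurs in $t(s,v,k,\xi)$ for every $\xi<\kappa$.

For each $\xi$, the sets which are bad for a fixed triple have only finitely many intersections with $\xi$. So there are at most $2^{\aleph_0}$ of them if $\cf(\kappa)=\omega$, and finitely many otherwise. Hence at most $\kappa$ sets are bad for some triple. Since $\mathcal P(\kappa)^U$ has size $\kappa^+$, we can fix an $X$ which is bad for none.

Fix in $U$ a map $\zeta\mapsto u_\zeta$ from $\kappa$ onto $\omega^{<\omega}$. A \emph{block} is a sequence
\[
\langle\xi\rangle\cat t\cat\langle c(X\cap\xi),\zeta\rangle
\]
in which $c(X\cap\xi)$ does not occur in $t$. Its \emph{output} is $u_\zeta$. Every condition extends to a concatenation of blocks. So the generic sequence splits uniquely into infinitely many blocks, and their outputs concatenate to some $f\in\omega^\omega\cap U[g]$.

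Let $s$ be a concatenation of blocks with total output $v$, and let $k<\omega$. Choose $\xi$ such that $c(X\cap\xi)$ does not occur in $t=t(s,v,k,\xi)$, and $\zeta$ with $u_\zeta=u(s,v,k,\xi)$. Then $s\cat\langle\xi\rangle\cat t\cat\langle c(X\cap\xi),\zeta\rangle$ forces that $v\cat u_\zeta$ is an initial segment of $f$ lying in $\dot D_k$. By density, $f$ is as required.
\end{proof}

\section{A Universal Hyperclass Forcing}\label{forcing}

The conditions of $P$ will be the countable propositional formulas consistent with a certain theory. Forcings of this shape appear in Bukovsk\'y's theorem \cite{Bu}, in Woodin's extender algebra and in Friedman's Stable Core \cite{Fr12}. There genericity comes from a chain condition. Here the theory is chosen generically, in such a way that the collection of all points avoiding a given dense class could be turned into a condition. Density will then imply that this collection is empty.

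Fix a set of ordinals $a$ in some generic extension of $V$, and suppose that $N=L[a]$ satisfies $2^{\aleph_n}=\aleph_{n+1}$ for all $n$. In this section $\omega_n$ means $\omega_n^N$. Put $\lambda=\omega_1$ and $M=H(\omega_1)^N$, and fix in $N$ a well-order $\lhd$ of $M$ of type $\lambda$. If $a$ is a real, then $M=L_\lambda[a]$ and we take its canonical well-order. Fix regular cardinals $\mu<\theta$ of $N$, with $\mu$ above $\sup a$ and $\omega_\omega$. For a real $x$ of the surrounding universe put $W_x=L_\theta[a,x]$.

\begin{defi}
A real $x$ is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] $W_x\models\mathrm{ZFC}^-$, and every real of $W_x$ lies in $L_\mu[a,x]$.
\item[(G2)] For each $n\geq 1$ and each family of finitary functions on $\omega_n$ which is countable in $W_x$, some countable set $E\subseteq\omega_n$ of $N$ is closed under them.
\item[(G3)] For each sequence $\langle D_k\mid k<\omega\rangle\in W_x$ of dense subsets of $\omega^{<\omega}$, some $f\in\omega^\omega\cap N$ has an initial segment in each $D_k$.
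\end{itemize}
\end{defi}

Every real of $N$ is good. For $\omega\le\alpha<\lambda$ let
\[
\Omega_\alpha=\{y\in2^\alpha\mid y\res\omega\text{ is good and }y\in W_{y\res\omega}\}.
\]
We call its elements \emph{points}, and say that $y$ lies \emph{over} $y\res\omega$. For $\alpha\le\beta$, restriction is a surjection $\pi_\alpha:\Omega_\beta\to\Omega_\alpha$.

The model $N$ does not contain $\Omega_\alpha$, but it can describe subsets of it, as with $\infty$-Borel codes. A \emph{code} is a triple $(\eta,\psi,p)$, where $\eta\in[\mu,\theta)$ is a limit ordinal, $\psi$ is a first-order formula and $p\in L_\eta[a]$. It defines the \emph{coded set}
\[
\{y\in\Omega_\alpha\mid L_\eta[a,y\res\omega]\models\psi(y,p)\}.
\]

\begin{lem}\label{codes}
\begin{itemize}
\item[a)] The coded sets are closed under complements, under images and preimages by the maps $\pi_\alpha$, and under unions given by sequences in $N$ of fewer than $\theta$ codes. Codes for the results can be computed in $N$.
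\item[b)] Given such a sequence of codes and a good $x$, the sequence of the corresponding sets of points over $x$ belongs to $W_x$.
\item[c)] The set of pairs $(\alpha,c)$ such that the code $c$ defines a nonempty subset of $\Omega_\alpha$ belongs to $N$.
\end{itemize}
\end{lem}

\begin{proof}
A sequence in $N$ of fewer than $\theta$ codes belongs to $L_\theta[a]=H(\theta)^N$. For large enough $\eta<\theta$, independent of $x$, the structure $L_\eta[a,x]$ can evaluate all these codes. By (G1) it also contains all points over $x$, so it can quantify over them. This gives a) and b).

For c), let $h$ be $\Col(\omega,\theta)$-generic over $N$. Nonemptiness is a $\Sigma^1_1$ statement about a real of $N[h]$ coding $L_\theta[a]$, so $N[h]$ evaluates it correctly. By homogeneity its truth value is decided by the trivial condition.
\end{proof}

So $N$ knows which inclusions hold between coded sets. We identify each coded set with its least code and treat it as an element of $N$. All families of coded sets below are understood to be in $N$.

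Let $\Phi\subseteq M$ be the set of propositional formulas built in $N$ from variables $v_\xi$, $\xi<\lambda$, by negation and countable conjunctions and disjunctions. A formula $\varphi$ \emph{lives below} $\alpha$ if all its variables have index less than $\alpha$. In that case $[\varphi]=\{y\in\Omega_\alpha\mid y\models\varphi\}$ is a coded set, where $y\models v_\xi$ means $y(\xi)=1$.

We first define a preparatory forcing, which adds a predicate to $M$ and no new sets.

\begin{defi}
A condition in $\Q$ is a pair $q=(\alpha_q,Y_q)$, where $\omega\le\alpha_q<\lambda$ and $Y_q\subseteq\Omega_{\alpha_q}$ is a coded set with $\pi_\omega[Y_q]=\Omega_\omega$. We put $r\le q$ if $\alpha_r\ge\alpha_q$ and $\pi_{\alpha_q}[Y_r]=Y_q$.
\end{defi}

Thus $\Q\in N$, and if $r\le q$ then every point of $Y_q$ extends to a point of $Y_r$. Taking preimages shows that $\alpha_q$ can be made arbitrarily large.

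\begin{lem}\label{closed}
Let $\langle q_j\mid j<\omega\rangle\in N$ be descending and let $\alpha=\sup_j\alpha_{q_j}$. Then
\[
q_\omega=\big(\alpha,\{y\in\Omega_\alpha\mid y\res\alpha_{q_j}\in Y_{q_j}\text{ for all }j\}\big)
\]
is a condition below every $q_j$. So $\Q$ is $\sigma$-closed in $N$.
\end{lem}

\begin{proof}
The set is coded by Lemma \ref{codes}a). Let $y\in Y_{q_j}$ lie over $x$. By Lemma \ref{codes}b) we can choose inside $W_x$ successive extensions of $y$ in $Y_{q_{j+1}},Y_{q_{j+2}},\dots$ Their union is in $W_x$, and so it is a point of $Y_{q_\omega}$.
\end{proof}

\begin{defi}
Let $H$ be $\Q$-generic over $N$. Put $Y_\alpha=\pi_\alpha[Y_q]$ for any $q\in H$ with $\alpha_q\ge\alpha$. Let $P$ consist of those $\varphi\in\Phi$ which are satisfied by some point of $Y_\alpha$, where $\varphi$ lives below $\alpha$. Put $\varphi\le\chi$ if $\varphi\wedge\neg\chi\notin P$, and let $\dot x$ be the name for the real with $\dot x(n)=1$ if and only if $v_n$ is in the generic filter.
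\end{defi}

The choice of $\alpha$ does not matter. The order is a preorder, in which $\varphi$ and $\chi$ are compatible exactly when $\varphi\wedge\chi\in P$. By Lemma \ref{closed} we have $M=H(\omega_1)^{N[H]}$, so
\[
\mathcal M=(M,\in,\lhd,P)\models\mathrm{ZFC}^-.
\]
If $\varphi$ lives below $\alpha_q$, then $q$ forces $\varphi\in\dot P$ when $Y_q$ meets $[\varphi]$, and forces $\varphi\notin\dot P$ otherwise.

We will need to form a union of coded sets indexed by the conditions that force some statement about $\mathcal M$. There may be $\theta$ such conditions, which is too many for Lemma \ref{codes}. The following back-and-forth analysis cuts their number down. It plays the role of the retagging lemma in Steel's forcing with tagged trees \cite{Ste}.

\begin{defi}
We define the $n$-basic and $n$-closed subsets of each $\Omega_\alpha$ by recursion on $n$.
\begin{itemize}
\item[a)] The \emph{$0$-basic} sets are the sets $[\varphi]$, where $\varphi$ lives below $\alpha$.
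\item[b)] A set is \emph{$n$-closed} if its complement is the union of a family of $n$-basic sets.
\item[c)] The \emph{$(n+1)$-basic} sets are the sets $\pi_\alpha[C\cap O]$ and their complements, where $\alpha\le\beta<\lambda$, the set $C\subseteq\Omega_\beta$ is $n$-closed, and $O\subseteq\Omega_\beta$ is $n$-basic.
\end{itemize}
For a coded set $Y$, let $\cl_n(Y)$ be the complement of the union of all $n$-basic sets disjoint from $Y$. Write $q\equiv_nq'$ if $\alpha_q=\alpha_{q'}$ and $Y_q$, $Y_{q'}$ meet the same $n$-basic sets.
\end{defi}

By induction, in $N$ there are at most $\omega_{n+1}$ sets which are $n$-basic and at most $\omega_{n+2}$ which are $n$-closed, and all of them are coded. The whole space is $n$-basic and $n$-closed. Every $n$-basic set is $(n+1)$-basic, so $\equiv_{n+1}$ implies $\equiv_n$.

For $q\in\Q$ and a coded set $C\subseteq\Omega_\beta$ with $\beta\ge\alpha_q$, put
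\[
q*C=(\beta,\;C\cap\pi_{\alpha_q}^{-1}[Y_q]).
\]

\begin{lem}\label{bf}
If $q\equiv_{n+1}q'$ and $r\le q$, then there is $r'\le q'$ with $r'\equiv_nr$.
\end{lem}

\begin{proof}
Write $\pi=\pi_{\alpha_q}$. Let $C=\cl_n(Y_r)$ and $r'=q'*C$. The complement of $\pi[C]$ is $(n+1)$-basic and disjoint from $Y_q$, hence also from $Y_{q'}$. So $\pi[Y_{r'}]=Y_{q'}$, and $r'$ is a condition below $q'$.

Since $Y_{r'}\subseteq C$, every $n$-basic set which meets $Y_{r'}$ meets $Y_r$. Conversely, let $O$ be $n$-basic and meet $Y_r$. Then $Y_q$ meets the $(n+1)$-basic set $\pi[C\cap O]$. Hence so does $Y_{q'}$, which means that $O$ meets $Y_{r'}$.
\end{proof}

\begin{lem}\label{invariance}
For every formula $\psi$ in the language of $\mathcal M$ there is an $n$ such that, for all $\vec u\in M$ and all $q\equiv_nq'$,
\[
q\Vdash\dot{\mathcal M}\models\psi(\vec u)\quad\Longleftrightarrow\quad q'\Vdash\dot{\mathcal M}\models\psi(\vec u).
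\]
We call such an $n$ a \emph{level} for $\psi$.
\end{lem}

\begin{proof}
We use induction on $\psi$, built up with $\neg$, $\wedge$ and $\forall$. Atomic formulas not involving $P$ do not depend on the condition. For $\varphi\in\Phi$, a condition $q$ forces $\varphi\in\dot P$ if and only if $Y_r$ meets $[\varphi]$ for every $r\le q$ such that $\varphi$ lives below $\alpha_r$. So by Lemma \ref{bf} this formula has level $1$.

For a conjunction take the larger level. A universal quantifier ranges over the ground model set $M$ and does not raise the level. Finally, $q$ forces $\neg\psi$ if and only if no $r\le q$ forces $\psi$. So by Lemma \ref{bf}, if $n$ is a level for $\psi$ then $n+1$ is a level for $\neg\psi$.
\end{proof}

The next lemma is the central step. It says that no point can avoid a dense class.

\begin{lem}\label{catch}
Let $\dot D$ name the class defined over $\mathcal M$ by a formula of level $n$ with fixed parameters. Suppose $q$ forces that $\dot D$ is a dense subclass of $\dot P$, and let $y\in Y_q$. Then there are an $n$-closed set $C$ with $r=q*C\le q$, a formula $\varphi$ living below $\alpha_r$, and a point $y'\in Y_r$, such that
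\[
r\Vdash\varphi\in\dot D,\qquad y\subseteq y',\qquad y'\models\varphi.
\]
\end{lem}

\begin{proof}
Write $\alpha=\alpha_q$. Let $S$ be the set of triples $(\beta,C,\varphi)$ such that $C\subseteq\Omega_\beta$ is $n$-closed, $q*C\le q$, $\varphi$ lives below $\beta$, and $q*C\Vdash\varphi\in\dot D$. This set is in $N$ and has size at most $\omega_{n+2}<\theta$. Therefore
\[
B=Y_q\setminus\bigcup_{(\beta,C,\varphi)\in S}\pi_\alpha\big[Y_{q*C}\cap[\varphi]\big]
\]
is a coded set. We must show that $B$ is empty.

Suppose not. We use the next variable to name $B$, by forming the condition
\[
r_0=\big(\alpha+1,\ \{z\cat\langle1\rangle\mid z\in B\}\cup\{z\cat\langle0\rangle\mid z\in Y_q\setminus B\}\big)\le q .
\]
It forces $v_\alpha\in\dot P$. By the density of $\dot D$ there are $r_1\le r_0$ and $\varphi$ living below $\alpha_{r_1}$ such that $r_1$ forces both $\varphi\in\dot D$ and $\varphi\le v_\alpha$. So there is a point $z\in Y_{r_1}\cap[\varphi]$, and it satisfies $z(\alpha)=1$. Hence $z\res\alpha\in B$.

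Let $C=\cl_n(Y_{r_1})$. Then $Y_{r_1}\subseteq Y_{q*C}\subseteq C$, so $q*C\le q$ and $q*C\equiv_nr_1$. By Lemma \ref{invariance}, $(\alpha_{r_1},C,\varphi)\in S$. As $z\in Y_{q*C}\cap[\varphi]$, we get $z\res\alpha\notin B$, a contradiction.
\end{proof}

To prove pretameness we must apply this lemma infinitely often, along a sequence of conditions which lies in $N$. The points involved need not lie in $N$, and this is where (G2) and (G3) are used.

\begin{prop}\label{pretame}
$P$ is pretame over $\mathcal M$.
\end{prop}

\begin{proof}
All sets of $M$ are countable there, so it suffices to consider $\omega$-sequences of dense classes. Suppose $q$ forces that $\chi_0\in\dot P$ and that the classes $\dot D_k$, $k<\omega$, are dense, where $\dot D_k$ is defined by a fixed formula of level $n$ from $k$ and fixed parameters. We find an extension of $q$ which forces this instance of pretameness. We may assume that $\chi_0$ lives below $\alpha_q$. Choose $y\in Y_q\cap[\chi_0]$ and let $x=y\res\omega$.

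\medskip
\emph{Step 1: A countable set of conditions.} Let $\Q'$ consist of the conditions obtained from $q$ by finitely many extensions of the form $r*C\le r$, with $C$ an $n$-closed set. In $N$ we identify $\Q'\cup\Phi$ with a subset of $\omega_{n+2}$. The model $W_x$ contains the order of $\Q'$ and the relation ``$r\Vdash\varphi\in\dot D_k$'' on $\Q'\times\Phi\times\omega$. By Lemma \ref{codes}b) it also contains the sequence of the sets of points of $Y_r$ over $x$, for $r\in\Q'$.

So in $W_x$ we can choose functions which assign
\begin{itemize}
\item[i)] to $r'\le r$ in $\Q'$ and a point $z\in Y_r$ over $x$, an extension of $z$ in $Y_{r'}$;
\item[ii)] to $r\in\Q'$, a point $z\in Y_r$ over $x$ and $k<\omega$, a condition $r'\le r$ in $\Q'$, a formula $\varphi$ and a point $z'$ as in Lemma \ref{catch} for $r$, $z$ and $\dot D_k$.
\end{itemize}
Consider the compositions of these functions, with $q$, $y$ and the natural numbers as constants, whose arguments and values are in $\Q'\cup\Phi$. Applying (G2) to them, we get a countable set $E\subseteq\Q'\cup\Phi$ of $N$, with $q\in E$, such that closing $E\cup\{y\}$ under i) and ii) adds no further conditions or formulas. Let $Z$ be the set of points in this closure. It is countable in $W_x$.

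\medskip
\emph{Step 2: A descending sequence in $N$.} Enumerate $E\cap\Q'$ in $N$ as $\langle r_i\mid i<\omega\rangle$. A finite or infinite sequence $s$ of natural numbers determines a descending sequence of conditions. Namely, put $q^s_0=q$, and let $q^s_{j+1}$ be $r_{s(j)}$ if $r_{s(j)}\le q^s_j$, and $q^s_j$ otherwise.

For $j,k<\omega$ and $z\in Z$, let $F_{j,k,z}$ be the set of $s\in\omega^{<\omega}$, of some length $m>j$, with the following property. If $z\in Y_{q^s_j}$, then there are $\varphi\in E$ living below $\alpha_{q^s_m}$ and $z'\in Z\cap Y_{q^s_m}$ such that
\[
q^s_m\Vdash\varphi\in\dot D_k,\qquad z\subseteq z',\qquad z'\models\varphi.
\]
This set is dense. Indeed, given $s$ of length at least $j$ with $z\in Y_{q^s_j}$, use i) to extend $z$ to the last condition determined by $s$, apply ii), and append the index of the resulting condition to $s$. By (G3) there is $f\in N$ with an initial segment in every $F_{j,k,z}$. Put $q_j=q^f_j$. This sequence is in $N$, so it has the lower bound $q_\omega$ of Lemma \ref{closed}.

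\medskip
\emph{Step 3: The required condition of $P$.} Let
\[
d_k=\{\varphi\in E\cap\Phi\mid\text{for some $j$, $\varphi$ lives below $\alpha_{q_j}$ and }q_j\Vdash\varphi\in\dot D_k\}.
\]
The sequence $\langle d_k\mid k<\omega\rangle$ is in $M$, and so is the formula
\[
\chi=\chi_0\wedge\bigwedge_{k<\omega}\bigvee d_k ,
\]
which lives below $\alpha_{q_\omega}$. By the choice of $f$ we can construct in $W_x$ numbers $0=j_0<j_1<\dots$ and points $y=z_0\subseteq z_1\subseteq\dots$ with $z_k\in Z\cap Y_{q_{j_k}}$, such that $z_{k+1}$ satisfies a member of $d_k$. The union of the $z_k$ is a point of $Y_{q_\omega}$ which satisfies $\chi$.

So $q_\omega$ forces that $\chi\in\dot P$, that $\chi\le\chi_0$, and that $d_k\subseteq\dot D_k$ for all $k$. It also forces that each $d_k$ is predense below $\chi$. For if $\chi'\le\chi$, then a point of some $Y_\beta$ satisfying $\chi'$ also satisfies some $\varphi\in d_k$, and so $\chi'\wedge\varphi\in P$.
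\end{proof}

\begin{prop}\label{universal}
Let $N$ be an inner model of a countable transitive model $V'$ of ZFC, and let $H$ be $\Q$-generic over $V'$. For every good real $x\in V'$ there is a $P$-generic $G$ over $\mathcal M$ with $\dot x^G=x$. If $a$ is a real, then moreover $M[G]=L_\lambda[a,x]$.
\end{prop}

\begin{proof}
Let $D$ be a dense class definable over $\mathcal M$, and let $y\in Y_\alpha$ lie over $x$. We claim that $y$ has an extension in some $Y_\beta$ which satisfies a member of $D$.

Choose $q\in H$ with $\alpha_q\ge\alpha$ forcing that $\dot D$ is dense. Consider the set of $r\le q$ such that some point of $Y_r$ extends $y$ and satisfies a formula $\varphi$, living below $\alpha_r$, with $r\Vdash\varphi\in\dot D$. This set belongs to $V'$, because $W_x\subseteq V'$. It is dense below $q$: given $q'\le q$, extend $y$ to a point of $Y_{q'}$ and apply Lemma \ref{catch}. So $H$ meets it, which proves the claim.

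There are only countably many definable dense classes. Starting from $x\in Y_\omega$, we can therefore build an increasing sequence of points whose union is some $y^*\in2^\lambda$, such that $y^*\res\alpha\in Y_\alpha$ for all infinite $\alpha<\lambda$ and $y^*$ satisfies a member of each of these classes. Then $G=\{\varphi\in\Phi\mid y^*\models\varphi\}$ is a generic filter on $P$, and $\dot x^G=x$.

Suppose $a$ is a real. By (G2), $\lambda=\omega_1^{W_x}$. The value of a name in $M$ is computed from the name and some $y^*\res\alpha\in W_x$. Hence $M[G]\subseteq H(\omega_1)^{W_x}=L_\lambda[a,x]$. The reverse inclusion holds because $M[G]$ is a model of ZFC$^-$ of height $\lambda$ containing $a$ and $x$.
\end{proof}

\section{Generic Reals and $\zs$}\label{reals}

We first combine the two previous sections.

\begin{lem}\label{good}
Let $(U,W,\kappa)$ be suitable and let $g$ be $\Col(\omega,\kappa)$-generic over $W$. Let $a\in U[g]$ be a set of ordinals such that $N=L[a]$ contains $H(\omega_n)^{U[g]}$ for all $n$. Let $\mu<\theta$ be regular cardinals of $W[g]$ above $\sup a$ and $\omega_\omega^{U[g]}$. Then $N$ satisfies the assumptions of Section \ref{forcing}, and every real of $W[g]$ is good.
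\end{lem}

\begin{proof}
$N$ and $U[g]$ have the same $H(\omega_n)$ for every $n$, so $2^{\aleph_n}=\aleph_{n+1}$ holds in $N$. Let $x\in W[g]$. The cardinals $\mu$ and $\theta$ are regular in $L[a,x]$, so (G1) follows by condensation. Since $W_x\subseteq W[g]$, Lemmas \ref{strong} and \ref{nonmeager} provide witnesses for (G2) and (G3) in $U[g]$. These witnesses lie in some $H(\omega_n)^{U[g]}$ and hence in $N$.
\end{proof}

Next we show that Definition \ref{generic} excludes $\zs$. This is Friedman's argument from \cite{Fr94}, adapted to ZFC$^-$ and to the preliminary set forcing. We write $I$ for the class of Silver indiscernibles, enumerated as $\langle i_\xi\rangle$; see \cite[Ch.~18]{Je} for their basic properties.

\begin{prop}\label{notgeneric}
If $\zs$ exists, then it is not generic over $L$ at any height.
\end{prop}

\begin{proof}
Suppose that $\lambda$, $g$, $A$, $G$ are as in Definition \ref{generic}, that $M=L_\lambda[g]$, and that $\zs\in M[G]$. By Fact \ref{fact} the structure $\mathcal N=(M[G],M,A)$ satisfies ZFC$^-$. For each limit $\xi<\lambda$ it can build from $\zs$ the model generated by $\xi$ indiscernibles and collapse it to $L_{i_\xi}$. So $\lambda=i_\lambda$. Moreover $I\cap\lambda$, and the values of Skolem terms of $L$ at tuples from $I\cap\lambda$, are definable over $\mathcal N$. In particular $g$ is generic over $L$.

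Let $\gamma<\lambda$ be a limit point of $I$ such that $L_\gamma$ contains the forcing which adds $g$. The set $A\cap L_\gamma[g]$ is in $M$, so it has a constructible name $\sigma_\gamma\subseteq L_\gamma$. Write $\sigma_\gamma=t(\vec\imath,\gamma,\vec\jmath\,)$ with indiscernibles $\vec\imath<\gamma<\vec\jmath$. The value does not depend on the choice of $\vec\jmath$ above $\gamma$. The pair $(t,\vec\imath\,)$ is coded by an ordinal below $\gamma$, and we choose $\sigma_\gamma$ so that this ordinal is least. This gives a regressive function on a club in $\lambda$, definable over $\mathcal N$.

This function is constant on an unbounded definable class $J$. Otherwise we could definably bound each of its fibres, and by Collection there would be a point of the club closed under these bounds, which is impossible.

Let $\gamma<\delta$ be in $J$. Shifting indiscernibles gives an elementary $j:L\to L$ which is the identity on $L_\gamma$ and sends $\gamma$ to $\delta$. Then $j(\sigma_\gamma)=\sigma_\delta$, and $j$ lifts to $L[g]$. Hence
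\[
(L_\gamma[g],A\cap L_\gamma[g])\prec(L_\delta[g],A\cap L_\delta[g]).
\]
So $(M,A)$ is the union of an elementary chain of sets which is definable over $\mathcal N$. Therefore the satisfaction relation of $(M,A)$ is definable over $\mathcal N$, say by $\psi(\cdot,\cdot,\tau^G)$.

Some $p\in G$ forces the single statement that $\psi(\cdot,\cdot,\tau)$ obeys Tarski's clauses for $(M,A)$. Then $(M,A)\models\chi(u)$ if and only if $p\Vdash\psi(\chi,\check u,\tau)$. By the Definability Lemma, $(M,A)$ defines its own satisfaction relation. This contradicts Tarski's theorem.
\end{proof}

It remains to see that a single $\kappa$ is suitable for all reals which do not construct $\zs$. We use Jensen's Covering Lemma: if $\zs$ does not exist, then every set of ordinals $X$ is contained in a constructible set of size at most $|X|+\aleph_1$, and consequently $(\kappa^+)^L=\kappa^+$ for every singular cardinal $\kappa$ \cite[Ch.~18]{Je}.

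\begin{lem}\label{suitable}
Let $\kappa$ and $\lambda$ be as in Theorem \ref{uniform}, and suppose that $R\in V$ does not construct $\zs$. Then $(L,L[R],\kappa)$ is suitable.
\end{lem}

\begin{proof}
We first show that $\lambda$ is a cardinal of $L[R]$. If $\zs$ does not exist, this follows from the Covering Lemma in $V$. So assume that $\zs$ exists and $\kappa$ is regular.

For $\gamma\in I\cap\kappa$ let $j_\gamma:L\to L$ be induced by the order-preserving map which fixes $I\cap\gamma$ and sends $I\setminus\gamma$ onto $I\setminus\kappa$. Put
\[
Z_\gamma=\mathrm{ran}(j_\gamma)\cap L_\lambda=j_\gamma[L_{(\gamma^+)^L}].
\]
The range of $j_\gamma$ is the Skolem hull of $(I\cap\gamma)\cup(I\setminus\kappa)$. So the $Z_\gamma$ form a continuous increasing chain of sets of size less than $\kappa$, with union $L_\lambda$.

Suppose $L[R]$ contains a surjection $f:\kappa\to L_\lambda$. As $\kappa$ is regular and uncountable, $f[\gamma]=Z_\gamma$ for some $\gamma\in I\cap\kappa$. The inverse of the transitive collapse of $f[\gamma]$ is $j_\gamma\res L_{(\gamma^+)^L}$. So $L[R]$ contains the $L$-ultrafilter on $\gamma$ derived from $j_\gamma$. The ultrapower of $L$ by it embeds into $L$ and is therefore well-founded. Thus $L[R]$ has a nontrivial elementary embedding of $L$, and by Kunen's theorem $R$ constructs $\zs$, a contradiction.

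Hence $\lambda=(\kappa^+)^{L[R]}$. In $L[R]$ we have $2^{\aleph_0}=\aleph_1\le\kappa$, and the Covering Lemma holds. So every set of at most $\kappa$ ordinals in $L[R]$ is contained in a constructible set of order type less than $\lambda$. Such a set cannot be cofinal in $(\kappa^{+n})^L$ for any $n\ge1$. Finally, $L$ satisfies GCH and $\square_\nu$ for all $\nu$.
\end{proof}

Now we give the proofs of the theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $\mu=(\kappa^{+\omega+1})^V$ and $\theta=(\mu^+)^V$. Given $g$, let $a$ be the real which canonically codes it, so that $N=L[a]=L[g]$ and $M=L_\lambda[g]$. Let $\Q$ be the forcing of Section \ref{forcing}. It is defined in $L[g]$ from $g$, $\mu$ and $\theta$, so it has a name $\dot\Q\in L$. Part a) is Proposition \ref{pretame}, together with the remarks after the definition of $P$.

Suppose $R\in V$ does not construct $\zs$. By Lemmas \ref{suitable} and \ref{good}, $R$ is good. Proposition \ref{universal}, with $V'=V[g]$, gives a generic $G$ with $\dot x^G=R$ and $M[G]=L_\lambda[g,R]$.

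Conversely, suppose that $R=\dot x^G$ constructs $\zs$. As $\lambda>\omega_1^{L[R]}$, we have $\zs\in L_\lambda[R]\subseteq M[G]$. This contradicts Proposition \ref{notgeneric}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The cardinal $\kappa$ in Theorem \ref{uniform} can be taken arbitrarily large, so a) implies b). Clearly b) implies c). If c) holds and $R$ constructs $\zs$, then $\zs\in L_\lambda[R]$. So $\zs$ is generic at height $\lambda$, contrary to Proposition \ref{notgeneric}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
The model $K$ of Jensen and Steel \cite{JS} satisfies GCH and weak covering: $\cf((\nu^+)^K)\ge|\nu|$ for every $K$-cardinal $\nu\ge\aleph_2$. It satisfies $\square_\nu$ for all $\nu$ by \cite{SZ}. Since $\kappa$ is singular, weak covering gives $(\kappa^+)^K=\kappa^+$, and then $\cf((\kappa^{+n})^K)>\kappa$ for all $n\ge1$. So $(K,V,\kappa)$ is suitable.

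Choose $a$, $\mu$, $\theta$ as in Lemma \ref{good}, and let $H$ be $\Q$-generic over $V[g]$. The theorem follows from Propositions \ref{pretame} and \ref{universal}. For the last assertion, note that every element of $H(\kappa^+)^V$ is coded by a real of $V[g]$.
\end{proof}

In \cite{AF} the predicate added by the preparatory forcing is coded into a set. The same can be done here, at the price of a larger first step. The result is a definable hyperclass forcing, in the sense of \cite{AF}, over a $\beta$-model of second-order arithmetic.

\begin{cor}
Let $\kappa$ and $\lambda$ be as in Theorem \ref{uniform}, and suppose that $R\in V$ does not construct $\zs$. There is a real $c$ in a set-generic extension of $L$, with $\omega_1^{L[c]}=\lambda$, such that $R$ lies in an extension of $L_\lambda[c]$ by a pretame forcing definable over $L_\lambda[c]$.
\end{cor}

\begin{proof}
Take $g$, $H$, $P$ and $G$ from Theorem \ref{uniform} and let $M=L_\lambda[g]$. Using the canonical well-order of $M$, view $P$ as a set $B\subseteq\lambda$. Fix an almost disjoint family $\langle X_\xi\mid\xi<\lambda\rangle$ of infinite subsets of $\omega$, definable over $M$. Let $S$ be the almost disjoint coding forcing for $B$. Its conditions are pairs of a finite stem and a finite subset of $B$, and it adds a set $c_0\subseteq\omega$ such that $\xi\in B$ if and only if $X_\xi\cap c_0$ is finite.

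Conditions with the same stem are compatible. So from any dense class we obtain a predense set by choosing one member for each stem that occurs. Hence $S$ is pretame over $(M,P)$ and over each of its $P$-generic extensions.

Let $c_0$ be $S$-generic over $(M[G],M,P,G)$, and let $c$ code $g$ and $c_0$. The maximal antichains of $S$ in $L[g][H]$ are countable and therefore lie in $M$. So $c_0$ is generic over $L[g][H]$, and $\omega_1^{L[c]}=\lambda$. The class $P$ is definable over $M[c_0]=L_\lambda[c]$, and by the product lemma $G$ is $P$-generic over this model. If $G'$ is any $P$-generic over it, then again by the product lemma $M[c_0][G']$ is an $S$-generic extension of $M[G']$. So it satisfies ZFC$^-$ with the relevant predicates. By Fact \ref{fact}, $P$ is pretame over $L_\lambda[c]$.
\end{proof}

\section{Further Work and Open Questions}

The collapse entered our proof through Lemma \ref{nonmeager}, which supplies descending sequences of conditions in the ground model that are sufficiently generic for a real outside it. We do not know whether it can be avoided. Without it one could hope to stay within Morse-Kelley class theory.

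\medskip
\emph{Question}: Suppose that $R$ does not construct $\zs$ and that $\kappa$ is inaccessible in $L[R]$, with $(\kappa^+)^L=(\kappa^+)^{L[R]}$. Is $R$ generic over $(L_{\kappa^+},A)$, for some predicate $A$, by a pretame forcing which keeps $\kappa$ inaccessible?
\medskip

By \cite{Fr94}, class forcing over the whole of $L$ does not give all reals which fail to construct $\zs$. This leaves open what happens at other heights if Power Set is required.

\medskip
\emph{Question}: Does Theorem \ref{main} remain true if $(L_\lambda[g],A)$ and its extension must satisfy ZFC?
\medskip

Finally, apart from GCH and square principles, the proof of Theorem \ref{core} uses only weak covering at the cardinals $\kappa^{+n}$. All $n$ were needed because each negation in Lemma \ref{invariance} costs one cardinal.

\medskip
\emph{Question}: Can condition c) in the definition of suitability be weakened to $(\kappa^+)^U=(\kappa^+)^W$?

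\end{document}
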